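\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharp comparison of the variable exponent Sobolev and BV-Sobolev capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\W}{W^{1,p(\cdot)}}
\newcommand{\BVl}{\mathrm{BV}_{\mathrm{loc}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\md}{\varrho}
\newcommand{\rmd}{\widetilde{\varrho}}
\newcommand{\Cp}{C_{p(\cdot)}}
\newcommand{\Cb}{C_{\mathrm{BV}}}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\newcommand{\res}{\mathbin{\llcorner}}
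\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Hakkarainen and Nuortio proved that the variable exponent Sobolev capacity $\Cp$ and the mixed BV-Sobolev capacity $\Cb$ vanish on the same sets if $p$ is log-H\"older continuous. We show that $\Cb\le\Cp\le\Lambda_\omega\Cb$ for every bounded exponent with modulus of continuity $\omega$, provided that $\Lambda_\omega=\liminf_{r\to0}r^{-\omega(r)}$ is finite. In dimensions $n\ge2$ the constant is optimal for every $\omega$, and if $\Lambda_\omega=\infty$, then even the null sets can differ. We also answer the question whether $\Cp$ is a Choquet capacity when $p^-=1$. It is so for strongly log-H\"older continuous exponents, but not for all log-H\"older continuous ones. Finally, we characterize the log-H\"older continuous exponents for which the Choquet property holds.
\end{abstract}

\textbf{Keywords:} Choquet capacity, bounded variation, variable exponent, one-sided approximation

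\textbf{Mathematics subject classification:} 46E35, 26A45, 28A12, 31B15

\section{Introduction}

Exceptional sets of functions in the variable exponent Sobolev space $\W(\Rn)$ are measured by the capacity
\[
\Cp(E)=\inf\int_{\Rn}|u|^{p(x)}+|\nabla u|^{p(x)}\,dx ,
\]
where $u$ runs through the functions of that space with $u\ge1$ near $E$. It was introduced in \cite{HHKV03} and shown there to be a Choquet capacity when $1<p^-\le p^+<\infty$; see also \cite{HHKV05} and the monograph \cite{DHHR}. The proof uses reflexivity, which is lost when $p^-=1$.

For $p\equiv1$ the remedy goes back to Federer and Ziemer \cite{FZ}: one works with a BV-capacity and shows that it equals the Sobolev capacity. In doubling metric spaces with a Poincar\'e inequality the two are still comparable, but they may differ, and the Sobolev capacity need not be a Choquet capacity \cite{HK}.

Building on the mixed BV-Sobolev space of Harjulehto, H\"ast\"o and Latvala \cite{HHL}, Hakkarainen and Nuortio \cite{HN} defined a mixed capacity $\Cb$ by relaxing the $p(\cdot)$-energy. They proved that it is a Choquet capacity. Their main theorem \cite[Theorem 6.1]{HN} states that $\Cp$ and $\Cb$ have the same null sets if $p$ is bounded and log-H\"older continuous. They left open whether, for $p^-=1$, the Sobolev capacity is countably subadditive and whether it is continuous along increasing sequences of sets. Subadditivity was later obtained in \cite{HN2}. We know of no earlier answer to the second question.

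In this article we find the best constant in the comparison of the two capacities, and the exact range of moduli of continuity for which their null sets agree. Let $p$ be bounded with modulus of continuity $\omega$, and put
\[
\Lambda_\omega:=\liminf_{r\to0}r^{-\omega(r)} .
\]
If $\Lambda_\omega<\infty$, then by Theorem \ref{main}
\begin{equation}\label{intro}
\Cb(E)\le\Cp(E)\le\Lambda_\omega\,\Cb(E)\qquad\text{for all }E\subset\Rn .
\end{equation}
Thus the log-H\"older condition is needed only along one sequence of scales, and nothing is needed at infinity. An exponent with log-H\"older constant $c$ gives $\Lambda_\omega=e^c$, whatever $n$ and $p^+$ are. The upper bound holds even for measurable exponents, under a pointwise condition on the set where $p$ approaches $1$. In particular, the capacities are equal for the strongly log-H\"older continuous exponents of \cite{HHL}, and $\Cp$ is then a Choquet capacity.

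For $n\ge2$ the estimate \eqref{intro} is sharp for each individual modulus $\omega$. The constant cannot be lowered (Theorem \ref{sharp}). As a consequence, there are exponents with arbitrarily small log-H\"older constant for which $\Cp$ is not a Choquet capacity. If $\Lambda_\omega=\infty$, then some exponent with modulus $\omega$ admits a set with $\Cb(E)=0<\Cp(E)$ (Theorem \ref{null}).

We end by deciding when the capacities coincide for a single log-H\"older continuous exponent. This happens, and $\Cp$ is a Choquet capacity, exactly when a thin transition layer costs the same energy on both sides of every piece of hypersurface contained in $\{p=1\}$ (Theorem \ref{criterion}).

The proof in \cite{HN} uses a boxing inequality, which loses constants. The representation formulas for the relaxed energy in \cite{BHHZ} do not suffice either, because an approximating sequence need not remain equal to $1$ near $E$. We therefore approximate mixed BV-Sobolev functions from above. For linear growth, one-sided approximation is due to Carriero, Dal Maso, Leaci and Pascali \cite{CDLP}, and Theorem \ref{majorant} is a variable exponent counterpart of their result. The example in Theorem \ref{sharp} was suggested by the weighted examples of \cite{HK}: at small scales a continuous exponent can act as a discontinuous weight.

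\section{Preliminaries}

Throughout, $p:\Rn\to[1,\infty)$ is measurable and bounded, and all function spaces are over $\Rn$. The essential supremum and infimum of $p$ in $A$ are $p^+_A$ and $p^-_A$, and $p^\pm:=p^\pm_{\Rn}$. We write $t_+=\max\{t,0\}$ and
\[
\md(f;A):=\int_A|f|^{p(x)}dx,\qquad \md(f):=\md(f;\Rn),\qquad \Phi(u):=\md(u)+\md(\nabla u).
\]
Convergence in $\Lp$ is the same as convergence in modular. Suppose that $\md(f_j)$ is bounded. The inequality $|a+b|^{p}\le(1+\ep)|a|^p+C_\ep|b|^p$ gives
\begin{align}
\md(f_j+g_j)&=\md(f_j)+o(1) &&\text{if }\md(g_j)\to0,\label{pert}\\
\md(f_j+g)&=\md(f_j)+\md(g)+o(1) &&\text{if }g\in\Lp,\ |\{f_j\ne0\}|\to0.\label{split}
\end{align}

\begin{definition}[\cite{HN}]
For $u\in\Lp$ let $\rmd(u)$ be the infimum of $\liminf_j\md(\nabla u_j)$ over all sequences of locally Lipschitz functions converging to $u$ in $\Lp$. The \emph{mixed capacity} of $E\subset\Rn$ is
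\[
\Cb(E):=\inf\{\md(u)+\rmd(u): u\in\Lp,\ 0\le u\le1,\ u=1\text{ near }E\}.
\]
\end{definition}

By truncation we may require $0\le u\le 1$ in the definition of $\Cp$ as well. Both capacities are outer: the capacity of a set is the infimum of the capacities of its open supersets. A monotone set function is a \emph{Choquet capacity} if it is continuous along increasing sequences of sets and along decreasing sequences of compact sets. By \cite[Theorems 4.4 and 5.2--5.5]{HN}, $\rmd$ is lower semicontinuous in $\Lp$ and $\Cb$ is a countably subadditive Choquet capacity.

If $0\le u\le1$ and $\rmd(u)<\infty$, then truncation and passage to a subsequence give locally Lipschitz functions $0\le u_j\le1$ and a measure $\mu$ with
\begin{equation}\label{rec}
u_j\to u\text{ in }\Lp\text{ and a.e.},\quad \md(\nabla u_j)\to\rmd(u),\quad |\nabla u_j|^{p(x)}dx\overset{*}{\rightharpoonup}\mu .
\end{equation}
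Here $\mu(\Rn)\le\rmd(u)$. Since $t\le1+t^p$, the sequence is bounded in $\BVl$, and so $u\in\BVl$.

For BV functions we refer to \cite{AFP,EG}. If $u\in\BVl$, then $Du=\nabla u\,dx+D^su$, and the singular part $D^su$ is the sum of the jump part $Du\res J_u$ and the Cantor part $D^cu$. The measure $|Du|$ vanishes on $\Ha$-null sets. The precise representative of $u$ is denoted by $u^*$. By the chain rule \cite[Theorem 3.99]{AFP},
\begin{equation}\label{chain}
\nabla (u_+)=\chi_{\{u>0\}}\nabla u,\qquad D^s(u_+)=\vartheta D^su,
\end{equation}
where $0\le\vartheta\le1$, and $\vartheta=\chi_{\{u^*>0\}}$ holds $|D^cu|$-a.e.

A \emph{modulus of continuity} is a continuous, nondecreasing and subadditive function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We say that $p$ has modulus $\omega$ if $|p(x)-p(y)|\le\omega(|x-y|)$ for all $x,y$. The case $\omega(r)=c/\log(e+1/r)$ is \emph{log-H\"older continuity} with constant $c$.

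\begin{definition}
Let $Y$ be the closed set of points $y$ such that $p^-_{B(y,r)}=1$ for all $r>0$. Define $\Lambda(p)$ as the least $\Lambda\in[1,\infty]$ for which
\begin{equation}\label{point}
\liminf_{r\to0}\,r^{1-p^+_{B(y,r)}}\le\Lambda
\end{equation}
holds at $\Ha$-almost every $y\in Y$.
\end{definition}

If $p$ has modulus $\omega$, then $Y=\{p=1\}$ and $\Lambda(p)\le\Lambda_\omega$. A log-H\"older continuous exponent is \emph{strongly log-H\"older continuous} \cite{HHL} if $(p(x)-1)\log|x-y|\to0$ as $x\to y$ for each $y\in Y$. In that case $\Lambda(p)=1$.

\section{Sobolev majorants of mixed BV-Sobolev functions}

In this section $p$ need not be continuous. We assume only that
\[
\Lambda:=\Lambda(p)<\infty .
\]
Let $X$ be the class of those $u\in\BVl\cap\Lp$ for which $0\le u\le1$, $\md(\nabla u)<\infty$, and $|D^su|$ is a finite measure concentrated on $Y$. We begin with a lower bound for the relaxed energy; compare \cite[Theorem 4.8]{HN}.

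\begin{lemma}\label{lower}
If $u\in\Lp$, $0\le u\le1$ and $\rmd(u)<\infty$, then $u\in X$ and
\[
\md(\nabla u)+|D^su|(\Rn)\le\rmd(u).
\]
\end{lemma}

\begin{proof}
Take $u_j$ and $\mu$ as in \eqref{rec}. If $V\subset\subset\Rn\setminus Y$ is open, then $q:=p^-_V>1$. Hence $D^su=0$ in $V$ and $\nabla u_j\rightharpoonup\nabla u$ in $L^q(V)$. The lemmas of Mazur and Fatou give $\md(\nabla u;V)\le\mu(\overline V)$. Thus $D^su$ is concentrated on $Y$, and $\md(\nabla u;\Rn\setminus Y)\le\mu(\Rn\setminus Y)$.

For $\delta>0$ let $O_\delta$ be the union of all open balls $B$ with $p^+_B<1+\delta$. By \eqref{point} we have $\Ha(Y\setminus O_\delta)=0$. In particular $p=1$ a.e.\ in $Y$. Young's inequality gives $t\le t^{p(x)}+\delta$ for a.e.\ $x\in O_\delta$, so that $|Du|\le\mu+\delta\,dx$ as measures in $O_\delta$. Applying this to bounded subsets of $Y$ and letting $\delta\to0$, we get
\[
\md(\nabla u;Y)+|D^su|(Y)=|Du|(Y)\le\mu(Y).
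\]
The two estimates add up to the claim.
\end{proof}

The next lemma removes most of the singular part in a small ball by increasing the function.

\begin{lemma}\label{local}
Let $u\in X$, $\sigma:=|D^su|$, $0<\ep<1/4$ and $L_\ep:=(1+5\ep)\Lambda^{1+\ep}$. Then $\sigma$-almost every point is the centre of arbitrarily small closed balls $B$ with the following property. There is $u_B\in X$ such that $u_B\ge u$, $u_B=u$ outside a compact subset of the interior of $B$, and
\[
|B|\le\ep\sigma(B),\qquad |D^su_B|(B)\le2\ep\sigma(B),\qquad \md(\nabla u_B;B)\le L_\ep\sigma(B).
\]
\end{lemma}

\begin{proof}
For a point $y$ write $B_r=\overline B(y,r)$ and $m(r)=\sigma(B_r)$. At $\sigma$-almost every $y$ we have \eqref{point}, and by the Besicovitch differentiation theorem there is a unit vector $e$ such that, with $\xi:=Du-e\sigma$,
\begin{equation}\label{besi}
|B_r|+\md(\nabla u;B_r)+|\xi|(B_r)=o(m(r))\qquad\text{as }r\to0 .
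\end{equation}
Fix such a point.

\emph{Choice of radii.} Define $\theta\in(0,1)$ by $\theta^{3n/\ep}=1-\ep$. We claim that for every small $R$ there is $r\in[R^{1+\ep},R]$ with
\begin{equation}\label{ann}
m(\theta r)\ge(1-\ep)m(r).
\end{equation}
If not, let $N$ be the least integer with $\theta^N<R^\ep$. By \eqref{besi} and iteration,
\[
\theta^nR^{2n}\le(\theta^NR)^n\le m(\theta^NR)\le\theta^{3nN/\ep}m(R)\le R^{3n}\sigma(\Rn),
\]
which is false for small $R$. For $r\in[R^{1+\ep},R]$ we also have $r^{1-p^+_{B_r}}\le(R^{1-p^+_{B_R}})^{1+\ep}$. Hence there is a sequence of radii $r\to0$ satisfying \eqref{ann} and
\begin{equation}\label{good}
r^{1-q}\le\Lambda^{1+\ep}+o(1),\qquad q:=p^+_{B_r}.
\end{equation}
In particular $q\to1$. From now on $r$ belongs to this sequence, $B=B_r$, $m=m(r)$, and constants $C$ do not depend on $r$. Note that $|Du|(B)=(1+o(1))m$.

\emph{Construction.} Put $d=(1-\theta)r/2$, $\delta=\ep d$ and $B'=B(y,r-d)$. Choose $\eta\in C_c^\infty(B')$ with $0\le\eta\le1$, $\eta=1$ on $B_{\theta r}$ and $|\nabla\eta|\le2/d$. Fix a smooth probability density $\varphi$ with compact support in the half ball $\{|z|<1,\ z\cdot e>0\}$, and let
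\[
h(x):=\int u(x+\delta z)\varphi(z)\,dz .
\]
The usual estimates for mollifiers give $|\nabla h|\le C\min\{r^{-1},mr^{-n}\}$ in $B'$, and
\begin{equation}\label{moll}
\int_{B'}|\nabla h|\,dx\le|Du|(B),\qquad\int_{B'}|h-u|\,dx\le\delta|Du|(B).
\end{equation}
For $z$ in the support of $\varphi$ we have $z\cdot Du=(z\cdot e)\sigma+z\cdot\xi\ge-|\xi|$. Integration along segments parallel to $z$, first for mollifications of $u$, gives $\int_{B'}(u(x)-u(x+\delta z))_+dx\le\delta|\xi|(B)$. Therefore
\begin{equation}\label{oneside}
\int_{B'}(u-h)_+\,dx=o(\delta m).
\end{equation}
Now set
\[
\ell:=\min\Big\{h+\frac{\delta m}{|B|},1\Big\},\qquad f:=(u-\ell)_+,\qquad u_B:=(1-\eta)u+\eta(\ell+f).
\]
Since $\ell+f=\max\{u,\ell\}$, we have $u\le u_B\le1$. By \eqref{chain}, $D^sf=\vartheta D^su$ with $0\le\vartheta\le1$. Hence $D^su_B=(1-\eta+\eta\vartheta)D^su$, and $u_B\in X$.

\emph{The singular part.} Since $u\le1$, we have $f=(u-h-\delta m/|B|)_+$. So \eqref{oneside} gives $\int_{B'}f\,dx=o(rm)$ and $|B'\cap\{f>0\}|=o(r^n)$. Consequently
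\[
\int_{B'}|\nabla f|\,dx\le\int_B|\nabla u|\,dx+Cmr^{-n}|B'\cap\{f>0\}|=o(m).
\]
Integrating by parts, we obtain
\begin{align*}
\int\eta\vartheta\,d\sigma&\le\int\eta\,e\cdot dD^sf+|\xi|(B)\\
&=-\int e\cdot(f\nabla\eta+\eta\nabla f)\,dx+|\xi|(B)=o(m).
\end{align*}
Together with \eqref{ann} this shows that $|D^su_B|(B)\le(\ep+o(1))m$.

\emph{The absolutely continuous part.} We have $|\nabla u_B|\le|\nabla u|+G$, where $G:=\eta|\nabla h|+|\ell-u||\nabla\eta|$. Here $G\le C/r$, and by \eqref{moll}
\[
\int G\,dx\le|Du|(B)+2\ep\big(|Du|(B)+m\big)=(1+4\ep+o(1))m .
\]
Using \eqref{besi} and \eqref{good}, we conclude that
\begin{align*}
\md(\nabla u_B;B)&\le2^{q-1}\Big(\md(\nabla u;B)+(C/r)^{q-1}\int G\,dx\Big)\\
&\le\big((1+4\ep)\Lambda^{1+\ep}+o(1)\big)m .
\end{align*}
Thus all sufficiently small balls of the sequence have the required properties.
\end{proof}

Iteration removes the singular part altogether.

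\begin{theorem}\label{majorant}
Let $u\in X$ and $\delta>0$. There is $v\in\W$ such that $u\le v\le1$, $|\{v\ne u\}|<\delta$ and
\[
\md(\nabla v)\le\md(\nabla u)+\Lambda(p)|D^su|(\Rn)+\delta .
\]
\end{theorem}

\begin{proof}
Fix $0<\ep<1/4$. We construct $u=u_0\le u_1\le\dots$ in $X$, and write $s_k=|D^su_k|(\Rn)$. If $s_k=0$, let $u_{k+1}=u_k$ and $A_k=\varnothing$. Otherwise apply Lemma \ref{local} to $u_k$. The Vitali--Besicovitch covering theorem gives finitely many disjoint balls as in that lemma whose union $A_k$ satisfies $|D^su_k|(\Rn\setminus A_k)\le\ep s_k$. Let $u_{k+1}$ be obtained by modifying $u_k$ in each of these balls. Then $\nabla u_{k+1}=\nabla u_k$ outside $A_k$, and
\[
|A_k|\le\ep s_k,\qquad s_{k+1}\le3\ep s_k,\qquad\md(\nabla u_{k+1};A_k)\le L_\ep s_k .
\]
Put $v:=\lim_ku_k$ and $g:=\sup_k|\nabla u_k|$. Summing over $k$ gives
\[
|\{v\ne u\}|\le\frac{\ep s_0}{1-3\ep},\qquad\md(g)\le\md(\nabla u)+\frac{L_\ep s_0}{1-3\ep}.
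\]
Since $s_k\to0$, we have $|\int v\operatorname{div}\phi\,dx|\le\int g|\phi|\,dx$ for all test vector fields $\phi$. Hence $v\in W^{1,1}_{\mathrm{loc}}$ and $|\nabla v|\le g$. It follows that $v\in\W$, and it remains to choose $\ep$ small.
\end{proof}

Since $\md(v)\le\md(u)+\delta$, the theorem shows that
\begin{equation}\label{capest}
\Cp(E)\le\Phi(u)+\Lambda(p)|D^su|(\Rn)\quad\text{if }u\in X\text{ and }u=1\text{ near }E .
\end{equation}

\section{The two capacities: comparison}

For the opposite estimate we need smooth approximation. The standard argument for log-H\"older continuous exponents, see \cite{DHHR}, works along a sequence of scales.

\begin{lemma}\label{smooth}
Let $p$ have modulus $\omega$ with $\Lambda_\omega<\infty$, and let $u\in\W$ with $0\le u\le1$. Then $\rmd(u)\le\md(\nabla u)$. If $u$ has compact support and $\varphi\in C_c^\infty(B(0,1))$ is a probability density, then the functions $u^r(x):=\int u(x+rz)\varphi(z)\,dz$ converge to $u$ in $\W$ along a sequence $r\to0$.
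\end{lemma}

\begin{proof}
Suppose that $u$ has compact support, and let $r\to0$ along a sequence on which $r^{-\omega(r)}$ is bounded. We have $|\nabla u^r|\le C/r$. Jensen's inequality with the exponent $q=p^-_{B(x,r)}$ gives
\begin{align*}
|\nabla u^r(x)|^{p(x)}&\le(C/r)^{\omega(r)}|\nabla u^r(x)|^{q}\\
&\le C\int\big(1+|\nabla u(x+rz)|^{p(x+rz)}\big)\varphi(z)\,dz .
\end{align*}
The right-hand side is equi-integrable on bounded sets. Since $u^r\to u$ and $\nabla u^r\to\nabla u$ a.e., Vitali's convergence theorem gives $u^r\to u$ in $\W$. A general $u$ is the limit in $\W$ of its products with cut-off functions. It is therefore a limit of smooth functions too, and $\rmd(u)\le\md(\nabla u)$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{main}
Let $p$ be a bounded measurable exponent and let $E\subset\Rn$.
\begin{enumerate}
\item[(i)] If $\Lambda(p)<\infty$, then $\Cp(E)\le\Lambda(p)\,\Cb(E)$.
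\item[(ii)] If $p$ has modulus $\omega$ and $\Lambda_\omega<\infty$, then
\[
\Cb(E)\le\Cp(E)\le\Lambda(p)\,\Cb(E)\le\Lambda_\omega\,\Cb(E).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ be admissible for $\Cb(E)$ with $\rmd(u)<\infty$. By Lemma \ref{lower} and \eqref{capest}, $\Cp(E)\le\md(u)+\Lambda(p)\rmd(u)$. This proves (i). Part (ii) follows from (i), Lemma \ref{smooth} and the inequality $\Lambda(p)\le\Lambda_\omega$.
\end{proof}

On compact sets no constant appears.

\begin{lemma}\label{compact}
For every bounded exponent and every compact set $K$ we have $\Cp(K)\le\Cb(K)$.
\end{lemma}

\begin{proof}
Let $u$ be admissible for $\Cb(K)$, with $\rmd(u)<\infty$ and $u=1$ in an open set $U\supset K$. Take $u_j$ as in \eqref{rec}, and $\eta\in C^\infty_c(U)$ with $0\le\eta\le1$ and $\eta=1$ near $K$. The functions $v_j=\eta+(1-\eta)u_j$ are admissible for $\Cp(K)$ and tend to $u$ in $\Lp$. Moreover $\nabla v_j=(1-\eta)\nabla u_j+(u-u_j)\nabla\eta$. By \eqref{pert}, $\limsup_j\Phi(v_j)\le\md(u)+\rmd(u)$.
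\end{proof}

\begin{theorem}\label{choquet}
Let $p$ have modulus $\omega$ with $\Lambda_\omega<\infty$. Then $\Cp$ is a Choquet capacity if and only if $\Cp=\Cb$. This is the case if $\Lambda(p)=1$, and in particular if $p$ is strongly log-H\"older continuous.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{compact} the capacities agree on compact sets. If $\Cp$ is a Choquet capacity, they agree on open sets, as these are increasing unions of compact sets. Being outer, they then agree on all sets. The converse holds because $\Cb$ is a Choquet capacity. The last claim follows from Theorem \ref{main}(ii).
\end{proof}

\section{The two capacities: sharpness}

In this section $n\ge2$, and $\omega$ is any modulus of continuity with $1<\Lambda_\omega\le\infty$. We replace $\omega$ by $\min\{\omega,\omega(1),1/2\}$, which does not change $\Lambda_\omega$. For a nonempty compact set $Z$ define
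\[
p_Z(x):=1+\omega(\dist(x,Z)).
\]
This exponent has modulus $\omega$, takes values in $[1,3/2]$, and is constant outside a bounded set.

Balls are open in this section, $tB$ is the concentric dilate of $B$, and $P(B)=\Ha(\partial B)$. We write $v_A$ for the mean of $v$ over $A$, and $v_{\partial B}$ for the mean of its trace over $\partial B$. If $v\in W^{1,1}_{\mathrm{loc}}$, then $t\mapsto v_{\partial(tB)}$ is locally absolutely continuous for $t>0$.

The mixed capacity of a ball can make use of the exponent inside the ball. The Sobolev capacity is governed by the exponent outside. The next two lemmas express this difference.

\begin{lemma}\label{inside}
Let $p=p_Z$. If $Z$ contains shells $t_kB\setminus s_kB$ with $s_k<t_k<1$ and $s_k\to1$, then $\Cb(B)\le|B|+P(B)$.
\end{lemma}

\begin{proof}
Let $u_k$ be $1$ in $s_kB$, $0$ outside $t_kB$, and affine in the radius in between. Then $u_k\to\chi_B$ in $\Lp$, and $\md(\nabla u_k)=\int|\nabla u_k|\,dx\le P(B)$.
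\end{proof}

\begin{lemma}\label{outside}
Let $1<a<\Lambda_\omega$ and $\ep>0$. There is $R(a,\ep)>0$, independent of $Z$, with the following property. Suppose that $p=p_Z$, that $B$ has radius $R<R(a,\ep)$, and that $Z$ does not meet $2aB\setminus\overline B$. Then for all $v\in\W$ with $0\le v\le1$ and all $t>1$,
\begin{align}
v_{\partial B}&\le v_{\partial(tB)}+\frac{\md(\nabla v;tB\setminus B)}{aP(B)}+\ep,\label{ring}\\
v_{\partial B}&\le\frac{\md(\nabla v;\Rn\setminus B)}{aP(B)}+\ep .\label{ext}
\end{align}
\end{lemma}

\begin{proof}
Let $B$ be centred at the origin and put $z(x)=a(R/|x|)^{n-1}$. Integration in polar coordinates gives
\[
aP(B)\big(v_{\partial B}-v_{\partial(tB)}\big)\le\int_{tB\setminus B}|\nabla v|\,z\,dx .
\]
We use the inequality $sz\le s^p+z^{p/(p-1)}$, valid for $s\ge0$ and $p>1$.

If $|x|\ge aR$, then $z\le1$. As $p\le3/2$, we get $sz\le s^{p(x)}+z^3$, and this holds also where $p(x)=1$. Since $3(n-1)>n$, the integral of $z^3$ over this region is $CR^n$.

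If $R<|x|<aR$, put $d=|x|-R$. Then $p(x)\ge1+\omega(d)$. Choose $\theta\in(0,1)$ with $a^{1/\theta}<\Lambda_\omega$. For small $R$ we have $a^{1/\theta}\le d^{-\omega(d)}$, and hence
\[
z^{p/(p-1)}\le a^{1+1/\omega(d)}\le a\,d^{-\theta}.
\]
The integral of the last function over this region is at most $CR^{n-\theta}$.

The total error is $O(R^{n-\theta})=o(P(B))$, which proves \eqref{ring}. Finally $\int v^{3/2}dx\le\md(v)<\infty$, so $\liminf_{t\to\infty}v_{\partial(tB)}=0$. This gives \eqref{ext}.
\end{proof}

\begin{theorem}\label{sharp}
There are an exponent $p$ with modulus $\omega$ and balls $B_k$ such that
\[
\lim_{k\to\infty}\frac{\Cp(B_k)}{\Cb(B_k)}=\Lambda_\omega .
\]
For large $k$ we have $\Cp(B_k)>\sup\{\Cp(K):K\subset B_k\text{ compact}\}$. In particular $\Cp$ is not a Choquet capacity.
\end{theorem}

\begin{proof}
Let $B_k=B(2^{-k}e_1,8^{-k})$, $Z=\{0\}\cup\bigcup_{k\ge1}\overline{B_k}$ and $p=p_Z$. By Lemma \ref{inside},
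\[
0<|B_k|\le\Cb(B_k)\le(1+o(1))P(B_k).
\]
Fix $1<a<\Lambda_\omega$ and $\ep>0$. For large $k$, Lemma \ref{outside} applies to $B_k$. A Sobolev function equal to $1$ in $B_k$ has mean $1$ on $\partial B_k$, so \eqref{ext} gives $\Cp(B_k)\ge(1-\ep)aP(B_k)$. Thus the lower limit of the ratios is at least $\Lambda_\omega$. If $\Lambda_\omega<\infty$, the ratios are at most $\Lambda_\omega$ by Theorem \ref{main}. The remaining claims follow from Lemma \ref{compact}, since $\Lambda_\omega>1$.
\end{proof}

\begin{remark}
Take $\omega(r)=c/\log(e+1/r)$ with any $c>0$. Since $p$ is constant near infinity, it also satisfies the decay condition of \cite{HN}. So the increasing set property can fail under the hypotheses of \cite[Theorem 6.1]{HN}, even for a sequence of concentric balls.
\end{remark}

A set that is null for $\Cb$ but not for $\Cp$ cannot be compact, by Lemma \ref{compact}. We build one from an infinitely branching tree of balls.

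\begin{theorem}\label{null}
If $\Lambda_\omega=\infty$, there are an exponent $p$ with modulus $\omega$ and a bounded $G_\delta$ set $E$ such that $\Cb(E)=0<\Cp(E)$. All compact subsets of $E$ are null for $\Cp$.
\end{theorem}

\begin{proof}
Put $\ep_j=2^{-j-4}$. We define countable families $\mathcal B_j$, $j\ge0$, of disjoint balls of radius less than $1$, each ball $B$ carrying a mass $m(B)>0$. The family $\mathcal B_0$ consists of one ball $B_0$ of radius less than $\min\{1,R(2,1/4)\}$, and $m(B_0)=2P(B_0)$.

Suppose that $\mathcal B_j$ has been defined. Choose numbers $a_{B,k}>1$, for $B\in\mathcal B_j$ and $k\ge1$, so large that
\begin{equation}\label{sum}
\sum_{B\in\mathcal B_j}\sum_{k\ge1}\frac{m(B)}{a_{B,k}}\le2^{-j}.
\end{equation}
Fix $B$ and $k$, write $a=a_{B,k}$, and consider the open shell
\[
A=A_k(B):=(1-4^{-k})B\setminus\overline{(1-2\cdot4^{-k})B}.
\]
By Vitali's covering theorem there are finitely many balls $D_i$, as small as we wish and with disjoint closures in $A$, whose union $D$ satisfies $|D|\ge(1-\ep_j)|A|$. Define balls $B_i'$ concentric with $D_i$, and their masses, by
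\[
aP(B_i')=m(B_i'):=m(B)|D_i|/|D| .
\]
If $D_i$ has radius $\ell_i$, then $B_i'$ has radius at most $C\ell_i^{n/(n-1)}$, where $C$ depends only on $n$, $m(B)$ and $|A|$. So we can choose the $D_i$ so small that
\[
2aB_i'\subset D_i,\qquad |B_i'|\le\ep_j|D_i|,
\]
and the radius of $B'_i$ is less than $\min\{2^{-j},R(a,\ep_j)\}$. We call the balls $B_i'$ children of $B$, and we call $D_i\setminus\overline{B_i'}$ the collar of $B_i'$. The family $\mathcal B_{j+1}$ consists of the children obtained from all $B$ and $k$.

Let $Z$ be the compact set obtained by removing all collars from $\overline{B_0}$. Put
\[
p:=p_Z,\qquad E:=\bigcap_{j\ge0}\bigcup_{B\in\mathcal B_j}B .
\]

\emph{The mixed capacity of $E$.} The only collars meeting a ball $B$ of the construction are those of its descendants, and they lie in the shells $A_k(B)$. Hence $Z$ contains the gaps between these shells, and Lemma \ref{inside} gives $\Cb(B)\le2P(B)$. By subadditivity and \eqref{sum},
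\[
\Cb(E)\le2\sum_{B\in\mathcal B_{j+1}}P(B)\le2^{1-j}\qquad\text{for all }j .
\]
Thus $\Cb(E)=0$. The claim about compact subsets follows from Lemma \ref{compact}.

\emph{The Sobolev capacity of $E$.} Let $v\in\W$ satisfy $0\le v\le1$ and $v=1$ near $E$. For a ball $B$ of the construction put
\[
F(B):=v_{\partial B}+\frac{\md(\nabla v;B)}{m(B)}.
\]
We claim that every $B\in\mathcal B_j$ has a child $B'$ with $F(B')\le F(B)+4\ep_j$.

By the continuity of spherical means there is $k$ such that $A=A_k(B)$ satisfies $v_A\le v_{\partial B}+\ep_j$. Let $D_i$, $B_i'$ and $D$ belong to this shell. Since $0\le v\le1$, we have $v_{S'}\le v_S+|S\setminus S'|/|S|$ whenever $S'\subset S$. Apply \eqref{ring} to $B_i'$ and average over the spheres that make up its collar. This gives
\[
F(B_i')\le v_{D_i\setminus B_i'}+\frac{\md(\nabla v;D_i)}{m(B_i')}+\ep_j\le v_{D_i}+\frac{\md(\nabla v;D_i)}{m(B_i')}+2\ep_j .
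\]
Now average over $i$ with the weights $|D_i|/|D|=m(B_i')/m(B)$. Since $v_D\le v_A+\ep_j$, we get
\[
\min_iF(B_i')\le v_D+\frac{\md(\nabla v;B)}{m(B)}+2\ep_j\le F(B)+4\ep_j ,
\]
as claimed.

We thus find balls $B_j\in\mathcal B_j$ with $\overline{B_{j+1}}\subset B_j$ and $F(B_j)\le F(B_0)+1/2$. They shrink to a point of $E$. As $v=1$ near that point, $F(B_j)\ge1$ for large $j$. Hence $F(B_0)\ge1/2$. On the other hand, \eqref{ext} gives $F(B_0)\le\md(\nabla v)/m(B_0)+1/4$. Therefore $\Cp(E)\ge m(B_0)/4>0$.
\end{proof}

\begin{remark}
Let $n\ge2$. By Theorems \ref{main} and \ref{null}, the null sets agree for all bounded exponents with modulus $\omega$ if and only if $\liminf_{r\to0}\omega(r)\log(1/r)<\infty$. By Theorems \ref{choquet} and \ref{sharp}, $\Cp$ is a Choquet capacity for all such exponents if and only if this lower limit is zero. We claim no sharpness for $n=1$, where only the empty set is null.
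\end{remark}

\section{The two capacities: a criterion for equality}

In this section $n\ge2$, and $p$ is bounded and log-H\"older continuous with constant $c$. Let $M=M(p)$ be the least constant such that $\Cp\le M\Cb$ on all sets. By Theorem \ref{main}, $1\le M\le e^c$.

By a \emph{graph} we mean a set $\Gamma=\{x_n=\gamma(x')\}$, where $x=(x',x_n)$ are any orthonormal coordinates and $\gamma:\mathbb R^{n-1}\to\mathbb R$ is $1$-Lipschitz. Its sides are $\Omega^\pm=\{\pm(x_n-\gamma(x'))>0\}$, and $\nu$ is its unit normal pointing into $\Omega^+$. Reversing the last coordinate exchanges the sides. A function $u\in\BVl$ has traces $u^\pm$ on $\Gamma$. They are the essential limits of $u(x',\gamma(x')\pm t)$ in $L^1_{\mathrm{loc}}(\mathbb R^{n-1})$ as $t\to0+$, and
\[
Du\res\Gamma=(u^+-u^-)\,\nu\,\Ha\res\Gamma ;
\]
see \cite[Sections 5.3 and 5.4]{EG}. The following set functions are one-sided analogues of De Giorgi's measure, for which we refer to \cite{CDLP}.

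\begin{definition}
For a graph $\Gamma$ and a compact set $K\subset\Gamma\cap Y$ let
\[
\tau^\pm(K):=\inf\Big\{\liminf_{j\to\infty}\md(\nabla v_j;\Omega^\pm)\Big\},
\]
the infimum being over all sequences of locally Lipschitz functions $v_j:\Rn\to[0,1]$ with $v_j=1$ on $K$ and $|\Omega^\pm\cap\{v_j>0\}|\to0$. Let $\kappa=\kappa(p)$ be the infimum of the numbers $k\ge1$ such that $\tau^+(K)\le k\,\tau^-(K)$ for all $\Gamma$ and $K$.
\end{definition}

Replacing $v_j$ by $\min\{1,(1+1/j)v_j\}$, we may require $v_j=1$ near $K$. If $\zeta$ is a Lipschitz cut-off function, then
\[
\md(\nabla\min\{v_j,\zeta\};\Omega^\pm)\le\md(\nabla v_j;\Omega^\pm\cap\{\zeta>0\})+o(1).
\]
So we may also require that the $v_j$ are supported in a given neighbourhood of $K$. The same estimate shows that $\tau^\pm$, which are clearly monotone and finitely subadditive, are additive on disjoint compact sets.

For $0<r<1$ let $N_r=\{\dist(\cdot,K)<r\}$ and $\eta_r=(1-\dist(\cdot,K)/r)_+$. Let $K'$ be the projection of $K$ to $\mathbb R^{n-1}$. Since $p=1$ on $K$,
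\begin{equation}\label{cut}
|\nabla\eta_r|^{p(x)}\le\frac{e^c}{r},\qquad N_r\subset\{\dist(x',K')<r,\ |x_n-\gamma(x')|<2r\}.
\end{equation}
Testing with $\eta_r$ we find that
\begin{equation}\label{haus}
\tau^\pm(K)\le2e^c\,\Ha(K).
\end{equation}

We need three lemmas. The first one allows the compact set to vary.

\begin{lemma}\label{vary}
Fix one of the signs. Let $K_j\subset K\subset\Gamma\cap Y$ be compact. Let $v_j:\Rn\to[0,1]$ be locally Lipschitz with $v_j=1$ on $K_j$, $|\Omega^\pm\cap\{v_j>0\}|\to0$ and $\md(\nabla v_j;\Omega^\pm)$ bounded. Then $\tau^\pm(K_j)\le\md(\nabla v_j;\Omega^\pm)+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $v_j=1$ in an open set $O_j\supset K_j$. Put $L_j=K\setminus O_j$. Choose a locally Lipschitz $w_j:\Rn\to[0,1]$ with $w_j=1$ on $L_j$, $|\Omega^\pm\cap\{w_j>0\}|<1/j$ and $\md(\nabla w_j;\Omega^\pm)<\tau^\pm(L_j)+1/j$. The sequence $\max\{v_j,w_j\}$ is admissible for $K$, so
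\[
\tau^\pm(K_j)+\tau^\pm(L_j)\le\tau^\pm(K)\le\md(\nabla v_j;\Omega^\pm)+\tau^\pm(L_j)+o(1).
\]
By \eqref{haus} we may cancel $\tau^\pm(L_j)$.
\end{proof}

The second lemma produces layers that jump exactly on $K$. For nonempty $K$ we write $t=x_n-\gamma(x')$, $d=\dist(x',K')$ and $W^\pm=\{\pm t>d\}$.

\begin{lemma}\label{layer}
Let $K\subset\Gamma\cap Y$ be compact and nonempty, and let $O\supset K$ be bounded and open. There are $\beta_j^\pm\in X$, vanishing outside $O$, such that
\[
|\{\beta_j^\pm>0\}|\to0,\quad\limsup_{j\to\infty}\md(\nabla\beta^\pm_j)\le\tau^\pm(K),\quad D^s\beta^\pm_j=\pm\nu\,\Ha\res K .
\]
Moreover $\beta_j^\pm=1$ in $W^\pm\cap O_j$ for some open set $O_j$ with $K\subset O_j\subset O$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the plus sign. Let $\psi=t/\max\{t,d\}$ in $\Omega^+$ and $\psi=0$ elsewhere. In $\Omega^+$ this function is locally Lipschitz, and its gradient vanishes a.e.\ outside $\{0<t<d\}$. In that set $|\nabla\psi|\le3/d$ and $\dist(x,K)\le3d$. By log-H\"older continuity,
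\[
|\nabla\psi|^{p(x)}\le Cd^{-1}\chi_{\{0<t<d\}},
\]
which is integrable over bounded sets by Fubini's theorem. The trace of $\psi$ from $\Omega^+$ is $\chi_K$.

Take a sequence $v_j$ with $\md(\nabla v_j;\Omega^+)\to\tau^+(K)$ as in the definition, supported in $O$ and with $v_j=1$ near $K$. Put $\beta^+_j=\min\{v_j,\psi\}$. Its traces on $\Gamma$ are $\chi_K$ and $0$, and
\[
\md(\nabla\beta_j^+)\le\md(\nabla v_j;\Omega^+)+\md(\nabla\psi;\Omega^+\cap\{v_j>0\}).
\]
The last term tends to zero, and all the claims follow.
\end{proof}

The third lemma bounds from below the energy that a relaxing sequence spends on a jump.

\begin{lemma}\label{jump}
Suppose that $\kappa<\infty$. Let $u$, $u_j$ and $\mu$ be as in \eqref{rec}, let $K\subset\Gamma\cap Y$ be compact, and let $0\le a<b\le1$. Then $(b-a)\tau^+(K)\le\kappa T$, where
\[
T:=\mu(K)+2e^c\int_K|u^+-a|+|u^--b|\,d\Ha .
\]
\end{lemma}

\begin{proof}
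Put $f^+=a+\eta_r(u_j-a)$, $f^-=b+\eta_r(u_j-b)$ and $q_r=p^+_{N_r}$. By \eqref{cut}, the sum $\md(\nabla f^+;\Omega^+)+\md(\nabla f^-;\Omega^-)$ is at most
\[
2^{q_r-1}\Big(\md(\nabla u_j;N_r)+\frac{e^c}r\int_{N_r\cap\Omega^+}|u_j-a|\,dx+\frac{e^c}r\int_{N_r\cap\Omega^-}|u_j-b|\,dx\Big).
\]
Let first $j\to\infty$ and then $r\to0$. Since $q_r\to1$, the upper limit is at most $T$, by \eqref{cut} and the convergence to the traces. Hence, if $r=r_j$ tends to zero slowly enough, the corresponding functions $f_j^\pm$ satisfy
\[
\md(\nabla f_j^+;\Omega^+)+\md(\nabla f_j^-;\Omega^-)\le T+o(1).
\]

Fix an integer $N\ge2$ and put $h=(b-a)/N$ and $t_k=a+kh$. For $1\le k\le N-1$ let
\[
v^+_{j,k}=\min\{1,(f_j^+-t_{k-1})_+/h\},\qquad v^-_{j,k}=\min\{1,(t_{k+1}-f_j^-)_+/h\}.
\]
These functions vanish outside $N_{r_j}$. They equal $1$ on $K\cap\{u_j\ge t_k\}$ and on $K\cap\{u_j\le t_k\}$, respectively. By subadditivity and Lemma \ref{vary},
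\begin{align*}
\tau^+(K)&\le\tau^+(K\cap\{u_j\ge t_k\})+\kappa\,\tau^-(K\cap\{u_j\le t_k\})\\
&\le\kappa\big(\md(\nabla v^+_{j,k};\Omega^+)+\md(\nabla v^-_{j,k};\Omega^-)\big)+o(1).
\end{align*}
For a fixed sign, the gradients belonging to different $k$ live on disjoint sets. Summing over $k$ therefore gives $(N-1)\tau^+(K)\le\kappa h^{-q_{r_j}}T+o(1)$. Let $j\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{theorem}\label{criterion}
Let $n\ge2$, and let $p$ be bounded and log-H\"older continuous. Then
\[
\frac{1+\kappa(p)}2\le M(p)\le\kappa(p).
\]
Consequently the following are equivalent:
\begin{enumerate}
\item[(i)] $\Cp$ is a Choquet capacity;
\item[(ii)] $\Cp(E)=\Cb(E)$ for all $E\subset\Rn$;
\item[(iii)] $\tau^+(K)=\tau^-(K)$ for all graphs $\Gamma$ and all compact sets $K\subset\Gamma\cap Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalences follow from the inequalities and Theorem \ref{choquet}.

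\emph{The lower bound.} Let $L\subset\Gamma\cap Y$ be compact and let $\ep>0$. We first find a compactly supported Lipschitz function $v:\Rn\to[0,1]$ with
\begin{equation}\label{test}
v=1\text{ on }L,\qquad\Phi(v)<2M\tau^-(L)+\ep .
\end{equation}
We may assume that $L\ne\varnothing$. Apply Lemma \ref{layer} to $L$ with the minus sign, and write $\beta_j=\beta_j^-$ and $U_j=W^-\cap O_j$. The singular parts of $D\beta_i$ and $D\beta_j$ are equal, so $(\beta_i-\beta_j)_+\in\W$. This function tends to $\beta_i$ in $\Lp$ as $j\to\infty$. The lower semicontinuity of $\rmd$, Lemma \ref{smooth} and \eqref{split} give
\[
\rmd(\beta_i)\le\md(\nabla\beta_i)+\tau^-(L).
\]
Hence $\limsup_i\Cp(U_i)\le M\limsup_i\Cb(U_i)\le2M\tau^-(L)$. As $U_i$ is bounded, for some $i$ there is a compactly supported $w\in\W$ with $0\le w\le1$, $w=1$ in $U_i$ and $\Phi(w)<2M\tau^-(L)+\ep$.

Mollify $w$ as in Lemma \ref{smooth}, with $\varphi$ supported in the cone $\{z_n<-2|z'|\}$. If $x\in L$, $\varphi(z)\ne0$ and $r$ is small, then $x+rz\in U_i$. So $w^r=1$ on $L$, and \eqref{test} holds with $v=w^r$ for a suitable $r$.

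Now let $K\subset\Gamma\cap Y$ be compact and let $\delta>0$. Take a fine grid of cubes in $\mathbb R^{n-1}$ and shrink each cube slightly. Let $L_1,\dots,L_N$ be the parts of $K$ above the closed shrunken cubes. Let $L_0$ be the part of $K$ that does not lie above their interiors. By \eqref{haus} we can arrange that $\tau^-(L_i)\le\delta$ for $0\le i\le N$. Since $L_1,\dots,L_N$ are disjoint, $\sum_{i\ge0}\tau^-(L_i)\le\tau^-(K)+\delta$. By \eqref{test} there are functions $v_i$, equal to $1$ on $L_i$, with
\[
\max_i\Phi(v_i)\le3M\delta,\qquad\sum_i\Phi(v_i)\le2M\tau^-(K)+3M\delta .
\]
Fix $0<s<1$. The Sobolev inequality for $(v_i-s/2)_+$ gives
\[
|\{v_i>s\}|^{\frac{n-1}n}\le C_s\int_{\{v_i>s/2\}}1+|\nabla v_i|^{p(x)}\,dx\le C_s\Phi(v_i).
\]
So $v=\max_iv_i$ satisfies $|\{v>s\}|\le C_s\delta^{1/(n-1)}\sum_i\Phi(v_i)$, which tends to zero with $\delta$. Along a sequence $\delta\to0$ the functions $(v-s)_+/(1-s)$ are therefore admissible for both $\tau^+(K)$ and $\tau^-(K)$. Thus
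\[
\tau^+(K)+\tau^-(K)\le(1-s)^{-p^+}\,2M\tau^-(K).
\]
Letting $s\to0$ we get $\kappa\le2M-1$. In particular $\kappa$ is finite.

\emph{The upper bound.} Let $u$ be admissible for $\Cb(E)$ with $I:=\md(u)+\rmd(u)<\infty$. Then $u\in X$ by Lemma \ref{lower}. Take $u_j$ and $\mu$ as in \eqref{rec}. Beck and Lahti \cite[Theorem 1.2]{BL} proved that if a bounded sequence in $\mathrm{BV}(\Rn)$ converges a.e.\ to $f\in\mathrm{BV}(\Rn)$, then along a subsequence the precise representatives converge to $f^*$ at $|D^cf|$-almost every point. Using cut-off functions and a diagonal argument, we may thus assume that
\begin{equation}\label{cantor}
u_j\to u^*\qquad|D^cu|\text{-a.e.}
\end{equation}

Fix $0<\ep<1$. The jump part of $Du$ is a finite measure, concentrated on $Y$ and on countably many graphs. Split these graphs according to the approximate values of the two traces, orient each piece so that $u^+<u^-$, and use inner regularity. This gives finitely many disjoint compact sets $K_i\subset\Gamma_i\cap Y$, with union $K$, and numbers $0\le a_i<b_i\le1$ such that
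\begin{equation}\label{pieces}
|Du|(J_u\setminus K)<\ep,\qquad\sum_i\int_{K_i}|u^+-a_i|+|u^--b_i|\,d\Ha<\ep .
\end{equation}
Choose a bounded open set $O\supset K$ with $\md(\nabla u;O)+|D^su|(O\setminus K)<\ep$. Choose $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Define
\[
g_j:=\max\{u_j,u-\ep\},\qquad z_j:=\zeta u+(1-\zeta)g_j .
\]
Then $z_j\in X$, $z_j\ge u-\ep$ and $|z_j-u|\le|g_j-u|\le|u_j-u|$. We have
\[
\nabla z_j=\zeta\nabla u+(1-\zeta)\nabla g_j+(u-g_j)\nabla\zeta,
\]
and $\md(\nabla u;\{u_j<u-\ep\})\to0$. Convexity, \eqref{pert} and \eqref{rec} now give
\[
\limsup_{j\to\infty}\Phi(z_j)\le\md(u)+\md(\nabla u;O)+\rmd(u)-\int\zeta\,d\mu<I-\mu(K)+\ep .
\]
By \eqref{chain}, applied to $u-\ep-u_j$, we have $D^sz_j=(\zeta+(1-\zeta)\vartheta_j)D^su$ with $0\le\vartheta_j\le1$. By \eqref{cantor}, $\vartheta_j\to0$ at $|D^cu|$-almost every point. So we can fix $z=z_j$ such that
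\begin{equation}\label{z}
\Phi(z)\le I-\mu(K)+\ep,\qquad|D^sz-D^su\res K|(\Rn)\le3\ep .
\end{equation}

It remains to fill in the jumps on $K$ from their lower side. Let $\beta^+_{i,l}$, $l\ge1$, be the functions of Lemma \ref{layer} for $K_i$, supported in disjoint neighbourhoods of the sets $K_i$. Put
\[
w_l:=z+\sum_i(b_i-a_i)\beta^+_{i,l}.
\]
The measure $D^sw_l$ is concentrated on $Y$, and $|D^sw_l|(\Rn)\le4\ep$ by \eqref{pieces} and \eqref{z}. Since $(b_i-a_i)^{p(x)}\le b_i-a_i$, it follows from \eqref{pert}, \eqref{split} and Lemma \ref{jump} that
\begin{align*}
\limsup_{l\to\infty}\Phi(w_l)&\le\Phi(z)+\sum_i(b_i-a_i)\tau^+(K_i)\\
&\le I+(\kappa-1)\mu(K)+C\ep\le\kappa I+C\ep ,
\end{align*}
where $C=1+2e^c\kappa$. The function $\min\{1,w_l/(1-\ep)\}$ belongs to $X$ and equals $1$ near $E$. By \eqref{capest},
\[
\Cp(E)\le(1-\ep)^{-p^+}\big(\kappa I+C\ep+4e^c\ep\big).
\]
Let $\ep\to0$ and take the infimum over $u$. This gives $M\le\kappa$.
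\end{proof}

\begin{remark}
By \eqref{haus}, condition (iii) holds whenever $Y$ is purely $(n-1)$-unrectifiable. For such a set $Y$ the two capacities are equal for every bounded log-H\"older continuous exponent, however large its log-H\"older constant is.
\end{remark}

\end{document}
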